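\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[prop]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\ds}{\mathsf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat\rho}
\newcommand{\hs}{\hat\sigma}
\newcommand{\Un}{\mathbf 1}
\newcommand{\elaw}{\stackrel{\rm d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Intertwining fractional derivatives of arbitrary order]{Intertwining fractional derivatives of arbitrary order and asymmetry}
\author{Claude}
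\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two reflected strictly stable L\'evy processes, generated by two-sided fractional derivatives of orders $\alpha,\beta\in(0,2]$, are intertwined. For bounded kernels the answer is a single inequality. For Markov kernels it is a threshold on the positivity parameter, which is elementary if $\beta\ge\alpha$. If $\beta<\alpha$, the threshold is the first parameter at which an explicit function has a real zero, and it has an iterated logarithmic singularity at $\beta=\alpha$. This extends a theorem of Patie and Simon on completely asymmetric processes of the same index.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $f$ be bounded and continuous on $\R^+=[0,\infty)$ and of class $C^2$ on $(0,\infty)$, and write $\bar f(x)=f(x\vee0)$. For $\alpha\in(0,1)\cup(1,2)$ and $x>0$, put
\begin{align*}
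\Delta_+^\alpha f(x)&=\frac1{\Gamma(-\alpha)}\int_0^\infty\big(\bar f(x-y)-f(x)+yf'(x)\Un_{\{\alpha>1\}}\big)\frac{dy}{y^{1+\alpha}},\\
D_-^\alpha f(x)&=\frac1{\Gamma(-\alpha)}\int_0^\infty\big(f(x+y)-f(x)-yf'(x)\Un_{\{\alpha>1\}}\big)\frac{dy}{y^{1+\alpha}}.
\end{align*}
These are the Marchaud forms of the left-sided Riemann--Liouville derivative of $f-f(0)$ and of the right-sided one of $f$. For $\alpha\in(1,2)$, Patie and Simon \cite{PS} found an explicit positive variable $V_\alpha$ such that the kernel $\mathcal V_\alpha f(x)=\E[f(xV_\alpha)]$ satisfies
\begin{equation}\label{PS}
\Delta^\alpha_+\mathcal V_\alpha f=\mathcal V_\alpha D^\alpha_-f
\end{equation}
for the functions of
$$\cE=\{f\in C^2(\R^+):\ f,f',f''\text{ are bounded and }f'(0)=0\}$$
which decay fast enough at infinity. They asked whether this is part of a larger family of relations between stable processes or fractional operators. The purpose of this paper is to find all pairs of two-sided fractional derivatives, of any two orders, that can be intertwined.

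Write $\hr=1-\rho$ and
$$\cA=\{(\alpha,\rho):\ \alpha>0,\ 0<\rho\le1,\ \alpha\rho\le1,\ \alpha\hr\le1\}.$$
For $(\alpha,\rho)\in\cA$, let $Z$ be the L\'evy process starting from $0$ with
$$\E[e^{\ii zZ_1}]=\exp\big(-|z|^\alpha e^{\pi\ii\alpha(1/2-\rho)\operatorname{sgn}z}\big),\qquad z\in\R.$$
Up to scale, this covers all strictly stable processes except the non-increasing ones. Set $I_t=\inf_{r\le t}Z_r$ and $S_{\alpha,\rho}=\sup_{r\le1}Z_r$. The process reflected at its infimum and started at $x\ge0$ is
\begin{equation}\label{refl}
X_t=\max(x+Z_t,\;Z_t-I_t).
\end{equation}
It is a Feller process, and $X_1\elaw S_{\alpha,\rho}$ when $x=0$; see \cite[Chapter VI]{B}. Its generator acts on smooth functions (see \cite{BDP,PS} and Lemma \ref{gen} below) as
$$L_{\alpha,\rho}=-\frac{\sin(\pi\alpha\hr)\,\Delta_+^\alpha+\sin(\pi\alpha\rho)\,D_-^\alpha}{\sin\pi\alpha},\qquad\alpha\ne1,2,$$
whereas $L_{2,1/2}f=f''$ and
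$$L_{1,\rho}f(x)=-\cos(\pi\rho)f'(x)+\frac{\sin\pi\rho}{\pi}\;{\rm p.v.}\!\int_\R\frac{\bar f(x+y)-f(x)}{y^2}\,dy.$$

Take two points $(\alpha,\rho)$ and $(\beta,\sigma)$ of $\cA$, and let $(P_t)$ and $(Q_t)$ be the semigroups of the corresponding reflected processes. By a \emph{bounded kernel} we mean a signed kernel $\Lambda$ on $\R^+$ with $\sup_x|\Lambda|(x,\R^+)<\infty$ and $\Lambda1=1$. It is \emph{Markov} if it is non-negative, and it is an \emph{intertwiner} if
$$P_t\Lambda=\Lambda Q_t\qquad\text{for all }t\ge0.$$
No scale invariance is required of $\Lambda$. The answer involves the two numbers
$$\theta=\beta(1-2\sigma)-\alpha(1-2\rho)\qquad\text{and}\qquad
\sigma_0=\begin{cases}\rho+1/\beta-1/\alpha&\text{if }\beta\ge\alpha,\\ 1-\alpha\hr/\beta&\text{if }\beta\le\alpha.\end{cases}$$
It also involves the double sine function $\ds_\alpha$ with periods $1$ and $\alpha$, recalled in Section 2, through
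$$M_{\alpha,\rho}(s)=\Gamma(1+\alpha s)\,\frac{\ds_\alpha(\alpha\rho)\,\ds_\alpha(1+\alpha s)}{\ds_\alpha(1)\,\ds_\alpha(\alpha\rho+\alpha s)},\qquad R(s)=\frac{M_{\beta,\sigma}(s)}{M_{\alpha,\rho}(s)},$$
and, when $\theta>0$,
$$g_\sigma(y)=\frac1{2\pi}\int_\R R(\ii t)e^{-\ii ty}\,dt,\qquad y\in\R.$$
Products of random variables are always understood to be independent.

\begin{THEO}\label{A}
Let $(\alpha,\rho)\neq(\beta,\sigma)$ be in $\cA$.

{\rm(a)} A bounded intertwiner exists if and only if $\theta>0$. In that case $g_\sigma$ is a real Schwartz function and
\begin{equation}\label{Lam}
\Lambda f(x)=\int_\R f\big(x^{\alpha/\beta}e^{y/\beta}\big)\,g_\sigma(y)\,dy
\end{equation}
is an intertwiner. It intertwines the two generators on the whole Feller domain of $(Q_t)$, and for every $f\in\cE$ one has, on $(0,\infty)$,
$$L_{\alpha,\rho}\,\Lambda f=\Lambda\,L_{\beta,\sigma}f.$$

{\rm(b)} A Markov intertwiner exists if and only if $\theta>0$ and $g_\sigma\ge0$, or equivalently if and only if
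\begin{equation}\label{fact}
S_{\beta,\sigma}\elaw V\times S_{\alpha,\rho}^{\alpha/\beta}
\end{equation}
for some positive variable $V$. This holds exactly when $\sigma\le\sigma^*$, where $\sigma^*=\sigma^*(\alpha,\rho,\beta)$ is as follows.
\begin{itemize}
\item If $\beta\ge\alpha$ or $\rho=1$, then $\sigma^*=\sigma_0$.
\item If $\beta<\alpha$ and $\rho<1$, then $0\le\sigma^*<\rho$. Unless it vanishes, $\sigma^*$ is the smallest $\sigma$ such that $g_\sigma$ has a real zero. If $\sigma_0>0$, then $\sigma^*>\sigma_0$.
\end{itemize}

{\rm(c)} The identity \eqref{fact} holds with $\log V$ infinitely divisible if and only if $\sigma\le\sigma_0$.
\end{THEO}

The relation \eqref{PS} is the case $\beta=\alpha$, $\rho=1/\alpha$, $\sigma=1-1/\alpha$. More generally, for $\beta=\alpha$ there is a Markov intertwiner when $\sigma<\rho$, and not even a bounded one when $\sigma>\rho$. Since $\theta$ is antisymmetric, two distinct reflected stable semigroups are never intertwined in both directions. Two symmetric ones of different indices are not intertwined in either direction.

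One would like $\sigma^*$ to be given by a simple formula when $\beta<\alpha$ as well. We have no closed form there, and for $\beta\le\alpha\hr$ we do not decide when $\sigma^*$ vanishes. The next result shows that $\sigma^*$ is not an algebraic function of $\beta$, and has no second order Taylor expansion to the left of $\alpha$.

\begin{THEO}\label{B}
Let $(\alpha,\rho)\in\cA$ with $\rho<1$. As $\beta\uparrow\alpha$,
$$\sigma^*=1-\frac{\alpha\hr}{\beta}+\Big(\frac{\hr\,(1+\alpha\hr)}{2\alpha^2}+o(1)\Big)(\alpha-\beta)^2\log\log\frac1{\alpha-\beta}\cdot$$
\end{THEO}

The closest earlier result is due to Letemplier and Simon. Corollary 4(a) of \cite{LS}, applied to first passage times, gives \eqref{fact} for $\beta=\alpha$ and $\sigma<\rho$, in terms of infinite products of Beta variables. With the criterion of Carmona, Petit and Yor \cite{CPY} used in \cite{PS}, this yields the existence of a Markov intertwiner for equal orders, so that case should not be regarded as new. Patie and Zhao \cite{PZ} intertwined the spectrally negative reflected semigroup with one of Bessel type. For general self-similar semigroups, Patie and Savov \cite{PSa} gave sufficient conditions for multiplicative Markov intertwinings. Patie and Sarkar \cite{PSk} obtained weak similarities in $L^2$ through Fourier multipliers, which need be neither bounded nor positive. What is added here is the treatment of all pairs of orders, the necessity statements among arbitrary kernels, and the analysis of the threshold. A related positivity problem, for moments of Gamma type and Mittag-Leffler functions, is studied in \cite{W}.

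The proof of Theorem \ref{A}, in Section 2, starts from Kuznetsov's formula \cite{K} for the Mellin transform of $S_{\alpha,\rho}$. An averaging over dilations replaces any intertwiner by a multiplicative one, and the rest is read from a signed L\'evy--Khintchine representation of $R$. In Section 3 we prove Theorem \ref{B} by extracting from $R$ a small signed perturbation of the Gumbel law, whose sign can be determined.

\section{Proof of Theorem \ref{A}}

We use the following facts on the double sine function; see \cite{Ru}, \cite[Appendix A]{KLS} and \cite[Appendix A]{KK}. It is meromorphic, with real zeros and poles. For $0<\Re z<1+\alpha$,
\begin{equation}\label{S2}
\log\ds_\alpha(z)=\int_0^\infty\Big(\frac{e^{-(1+\alpha-z)v}-e^{-zv}}{(1-e^{-v})(1-e^{-\alpha v})}+\frac{1+\alpha-2z}{\alpha v}\Big)\frac{dv}v.
\end{equation}
As $\Im z\to+\infty$, uniformly in vertical strips,
\begin{equation}\label{S2as}
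\ds_\alpha(z)\sim C_\alpha\exp\Big(\frac{\pi\ii}{2\alpha}\,z(z-1-\alpha)\Big),\qquad C_\alpha\ne0.
\end{equation}
In terms of Barnes' double Gamma function, $\ds_\alpha(z)=(2\pi)^{(1+\alpha)/2-z}G(z;\alpha)/G(1+\alpha-z;\alpha)$. In this notation, Theorem 8 of \cite{K} states that
\begin{equation}\label{Kuz}
\Gamma(1+\ii t)\,\E[S_{\alpha,\rho}^{\ii\alpha t}]=M_{\alpha,\rho}(\ii t),\qquad t\in\R,
\end{equation}
when $\alpha\ne1,2$ and $\rho<1$. These parameters are dense in $\cA$. The variable $S_{\alpha,\rho}$ is a.s.\ positive, and its law is continuous in $(\alpha,\rho)$, because $Z$ is continuous in law for the Skorokhod topology. Hence \eqref{Kuz} holds on all of $\cA$. In particular $\E[S_{\alpha,\rho}^{\ii\alpha t}]$ never vanishes, and
$$R(\ii t)=\E[S_{\beta,\sigma}^{\ii\beta t}]\,/\,\E[S_{\alpha,\rho}^{\ii\alpha t}].$$

From now on we set
$$a=1/\alpha,\qquad\mu=a-\rho\ge0,\qquad q=\alpha\hr,\qquad A(u)=\frac{e^{\rho u}-1}{e^{au}-1},\qquad B(u)=\frac{e^{\hr u}-1}{1-e^{-au}},$$
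and we denote by $b,\mu',q',\tilde A,\tilde B$ the same objects for $(\beta,\sigma)$. Finally, let
$$d_+(u)=\frac{A(u)-\tilde A(u)}{e^u-1},\qquad d_-(u)=\frac{\tilde B(u)-B(u)}{e^u-1},\qquad u>0.$$

\begin{prop}\label{R}
For $-\min(\rho,\sigma)<\Re s<1$, the function $R$ is analytic and zero-free, and
\begin{equation}\label{LK}
(\log R)''(s)=\int_0^\infty\big(e^{su}d_+(u)+e^{-su}d_-(u)\big)\,u\,du.
\end{equation}
As $|t|\to\infty$, locally uniformly in $x\in\R$ and in $\sigma$,
\begin{equation}\label{dec}
|R(x+\ii t)|=O\big(|t|^{(\beta-\alpha)x}e^{-\pi\theta|t|/2}\big).
\end{equation}
Moreover, there are $C\ne0$ and $k\in\R$ such that, as $t\to+\infty$,
\begin{equation}\label{osc}
R(\ii t)\sim C\,e^{-\pi\theta t/2}\,e^{\ii(\beta-\alpha)t\log t+\ii kt}.
\end{equation}
\end{prop}

\begin{proof}
Differentiate \eqref{S2} twice, use $(\log\Gamma)''(1+z)=\int_0^\infty ve^{-zv}(e^v-1)^{-1}dv$, and substitute $u=\alpha v$. For $-\rho<\Re s<1$ this gives
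\begin{align*}
(\log M_{\alpha,\rho})''(s)&=\int_0^\infty\frac{e^{su}(e^{-u}-e^{-(1+\mu)u})+e^{-su}(e^{-\rho u}-e^{-(1+a)u})}{(1-e^{-u})(1-e^{-au})}\,u\,du\\
&=\int_0^\infty\frac{e^{su}(1-A(u))+e^{-su}(1+B(u))}{e^u-1}\,u\,du,
\end{align*}
and \eqref{LK} follows by subtraction. By \eqref{S2as}, as $\Im s\to+\infty$ in a vertical strip, $R(s)$ is equivalent to a non-zero constant times
$$\frac{\Gamma(1+\beta s)}{\Gamma(1+\alpha s)}\,e^{\pi\ii(\alpha\rho-\beta\sigma)s}.$$
Stirling's formula and the symmetry $R(\bar s)=\overline{R(s)}$ give \eqref{dec} and \eqref{osc}.
\end{proof}

The next proposition reduces the problem to the study of $R$. Its ``if'' part is the argument of \cite{CPY}, repeated here because the two indices differ and the kernel may be signed.

\begin{prop}\label{red}
A bounded (resp.\ Markov) intertwiner exists if and only if $R(\ii t)=\int_\R e^{\ii ty}m(dy)$ for a finite signed (resp.\ probability) measure $m$. In that case
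$$\Lambda_mf(x)=\int_\R f(x^{\alpha/\beta}e^{y/\beta})\,m(dy)$$
is an intertwiner.
\end{prop}

\begin{proof}
Write $S=S_{\alpha,\rho}$. By \eqref{refl}, both semigroups preserve the space $C_b$ of bounded continuous functions.

Suppose that $m$ exists. Then the law of $\beta\log S_{\beta,\sigma}$ is the convolution of $m$ with the law of $\alpha\log S$. By scaling, $P_r\Lambda_mf(0)=Q_rf(0)$ for all $r>0$ and $f\in C_b$. Fix $t$ and $f$, and put $h=P_t\Lambda_mf-\Lambda_mQ_tf\in C_b$. For every $r>0$,
$$\E[h(r^{1/\alpha}S)]=P_rh(0)=Q_{r+t}f(0)-Q_rQ_tf(0)=0.$$
Thus $v\mapsto h(e^v)$ is annihilated by all translates of the law of $\log S$, hence by those of its convolution with a Gaussian density. The latter is an integrable function whose Fourier transform has no zero. Wiener's Tauberian theorem gives $h=0$.

Conversely, let $\Lambda$ be any bounded intertwiner and $C=\sup_x|\Lambda|(x,\R^+)$. For $t\in\R$ and $x>0$, set
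$$\chi_t(y)=y^{\ii\beta t}\Un_{\{y>0\}},\qquad h_t(x)=x^{-\ii\alpha t}\Lambda\chi_t(x).$$
For each $x$, the function $t\mapsto h_t(x)$ is the Fourier transform of a measure of total variation at most $C$, which is non-negative if $\Lambda$ is Markov. By scaling, the equality $P_r\Lambda\chi_t(0)=\Lambda Q_r\chi_t(0)$ reads
\begin{equation}\label{sc}
\E\big[S^{\ii\alpha t}h_t(r^{1/\alpha}S)\big]=\int_{\R^+}Q_1\chi_t(r^{-1/\beta}y)\,\Lambda(0,dy).
\end{equation}
Since $S_{\beta,\sigma}>0$ a.s., \eqref{refl} shows that $Q_1\chi_t$ is continuous at $0$. As $\Lambda1=1$, the right-hand side of \eqref{sc} tends to $\E[S_{\beta,\sigma}^{\ii\beta t}]$ when $r\to\infty$. Put $H_N(t)=N^{-1}\int_0^Nh_t(e^v)\,dv$ and notice that
$$\Big|\frac1N\int_0^Nh_t(e^vS)\,dv-H_N(t)\Big|\le2C\min\Big(1,\frac{|\log S|}N\Big).$$
Taking $r=e^{\alpha v}$ in \eqref{sc} and averaging over $v\in[0,N]$, we obtain $H_N(t)\to R(\ii t)$ for every $t$.

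Each $H_N$ is the Fourier transform of a measure $m_N$ of total variation at most $C$. Let $m$ be a weak-$*$ limit point of $(m_N)$. Testing against Schwartz functions shows that the Fourier transform of $m$ is the continuous function $R(\ii t)$. In particular $m(\R)=1$, and $m\ge0$ if $\Lambda$ is Markov.
\end{proof}

\begin{prop}\label{ID}
{\rm(i)} If $\beta\ge\alpha$ and $\sigma>\sigma_0$, or if $\beta<\alpha$ and $\sigma=\rho<1$, then $R(\ii t)$ is not a characteristic function.

{\rm(ii)} $R(\ii t)$ is an infinitely divisible characteristic function if and only if $\sigma\le\sigma_0$.
\end{prop}

\begin{proof}
(i) In the first case $\mu'<\mu$. Since $A(u)\sim e^{-\mu u}$ and $\tilde A(u)\sim e^{-\mu'u}$ at infinity, we have $d_+(u)\sim-e^{-(1+\mu')u}$. By \eqref{LK}, $\log R$ is analytic in a strip containing $\{0\le\Re s<1+\mu'\}$, and $(\log R)''(s)\to-\infty$ as $s\uparrow1+\mu'$. If $R(\ii t)$ were a characteristic function, $R$ would be the corresponding moment generating function in this strip \cite[Theorem 7.1.1]{Lu}. It would then be log-convex on $[0,1+\mu')$, a contradiction.

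In the second case $b>a$ and
$$\tilde B(u)-B(u)=(e^{\hr u}-1)\frac{e^{-bu}-e^{-au}}{(1-e^{-au})(1-e^{-bu})},$$
so that $d_-(u)\sim-e^{-(\rho+a)u}$. The same argument applies as $s\downarrow-(\rho+a)$.

(ii) By \eqref{LK} and Kolmogorov's canonical representation of infinitely divisible laws with finite variance, the property holds if and only if $d_+\ge0$ and $d_-\ge0$.

Let $\beta\ge\alpha$. The condition $\sigma\le\sigma_0$ is necessary by (i). If it holds, then $\mu'\ge\mu$ and $b\le a$. The functions
$$1-A(u)=\frac{1-e^{-\mu u}}{1-e^{-au}},\qquad 1+B(u)=\frac{e^{(1+\mu)u}-1}{e^{au}-1}$$
are non-decreasing in $\mu$ and non-increasing in $a$, so $d_\pm\ge0$.

Let $\beta\le\alpha$, so that $\sigma\le\sigma_0$ means $q'\ge q$. This is necessary because $ud_-(u)\to q'-q$ as $u\to0$. If it holds, then $\sigma\le\rho$ and $b\ge a$, which give $\tilde A\le A$. Besides, $1+B(u)=(z^{1+q}-1)/(z-1)$ with $z=e^{au}>1$. This is non-decreasing in $q$ and, by convexity, in $z$. Hence $\tilde B\ge B$.
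\end{proof}

When $\theta>0$, the bound \eqref{dec} and Cauchy's estimates show that $g_\sigma$ is a real Schwartz function. We now show that its strict positivity is an open condition.

\begin{prop}\label{open}
Let $\beta<\alpha$ and $\sigma_1<\rho<1$. Suppose that $\theta>0$ for $\sigma=\sigma_1$, and that $g_{\sigma_1}>0$ on $\R$. Then $g_\sigma>0$ on $\R$ for all $\sigma$ close to $\sigma_1$ with $(\beta,\sigma)\in\cA$.
\end{prop}

\begin{proof}
All estimates are uniform for $\sigma$ near $\sigma_1$. We have $\mu'>\mu$ and $\hs>\hr>0$. Hence, for some $\tau>0$ and as $u\to\infty$,
$$d_+(u)=e^{-(1+\mu)u}\big(1+O(e^{-2\tau u})\big),\qquad d_-(u)=e^{-\sigma u}\big(1+O(e^{-2\tau u})\big).$$
Put $H_\sigma(s)=(s+\sigma)(1+\mu-s)R(s)$. Then $(\log H_\sigma)''$ is given by \eqref{LK} with these two leading exponentials subtracted from $d_\pm$. So $H_\sigma$ is analytic in the strip $-\sigma-2\tau<\Re s<1+\mu+2\tau$, positive on its real segment, and continuous in $\sigma$. By \eqref{dec} we may move the contour in $g_\sigma(y)=(2\pi\ii)^{-1}\int R(s)e^{-sy}ds$ to $\Re s=1+\mu+\tau$ or to $\Re s=-\sigma-\tau$. This yields
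$$(1+\mu+\sigma)\,g_\sigma(y)=\begin{cases}H_\sigma(1+\mu)\,e^{-(1+\mu)y}\,(1+O(e^{-\tau y})),&y\to+\infty,\\ H_\sigma(-\sigma)\,e^{\sigma y}\,(1+O(e^{\tau y})),&y\to-\infty.\end{cases}$$
Thus $g_\sigma>0$ outside a fixed compact set. On that set, $g_\sigma\to g_{\sigma_1}$ uniformly as $\sigma\to\sigma_1$.
\end{proof}

The last ingredient passes from semigroups to fractional derivatives. Set
$$N_nf=n^2\int_0^\infty e^{-nt}(P_tf-f)\,dt,\qquad n\ge1.$$

\begin{lemma}\label{gen}
If $f\in C_b$ is $C^2$ on $(0,\infty)$, then $N_nf(x)\to L_{\alpha,\rho}f(x)$ for every $x>0$. If $f\in\cE$, then $\sup_n\|N_nf\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Let $T$ be an independent exponential time of mean $1/n$, so that $N_nf(x)=n(\E[f(X_T)]-f(x))$. We compare this with
$$\bar N_nf(x)=n\big(\E[\bar f(x+Z_T)]-f(x)\big).$$
The operator $L_{\alpha,\rho}$ is the L\'evy--Khintchine operator of $Z$ applied to $\bar f$. Split $\bar f$ into a $C^2$ function with compact support and a bounded continuous function vanishing near $x$. Then $\bar N_nf(x)\to L_{\alpha,\rho}f(x)$ by \cite[Theorem 31.5 and Corollary 8.9]{Sa}. If $f\in\cE$, then $\bar f$ has a bounded Lipschitz derivative, and Dynkin's formula applied to mollifications of $\bar f$ bounds $\bar N_nf$ uniformly.

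By \eqref{refl}, $X_T=x+Z_T$ if $I_T\ge-x$. Otherwise both $X_T$ and $(x+Z_T)\vee0$ lie in $[0,Z_T-I_T]$. By the Wiener--Hopf factorization, $Z_T-I_T$ is independent of $I_T$ and distributed as $T^{1/\alpha}S_{\alpha,\rho}$. If $\omega(r)$ is the oscillation of $f$ on $[0,r]$, it follows that
$$|N_nf(x)-\bar N_nf(x)|\le n\,\E[\omega(T^{1/\alpha}S_{\alpha,\rho})]\;\PP(I_T<-x).$$
The standard bound $\PP(\sup_{r\le t}|Z_r|>x)\le Ctx^{-\alpha}$ shows that $n\PP(I_T<-x)$ is bounded in $n$ for $x>0$, while the expectation tends to $0$. This proves the first claim. If $f\in\cE$, then $\omega(r)\le C\min(r^2,1)$ and the expectation is $O(1/n)$. This follows from the same tail bound if $\alpha<2$, and from $\E[S_{2,1/2}^2]<\infty$ if $\alpha=2$.
\end{proof}

\noindent{\bf End of the proof.} (a) The Fourier transform of a finite measure is bounded and uniformly continuous. If $\theta<0$, then $R(\ii t)$ is unbounded by \eqref{osc}. If $\theta=0$, then $\beta\ne\alpha$ because the two parameters are distinct. With $h=\pi/(|\beta-\alpha|\log t)\to0$, formula \eqref{osc} gives $R(\ii t+\ii h)/R(\ii t)\to-1$, while $|R(\ii t)|$ has a positive limit. So $R(\ii t)$ is not uniformly continuous. By Proposition \ref{red}, the condition $\theta>0$ is necessary, and when it holds \eqref{Lam} is an intertwiner.

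This $\Lambda$ is a bounded operator on the continuous functions vanishing at infinity. Hence it maps the Feller domain of $(Q_t)$ into that of $(P_t)$ and intertwines the generators. Now let $f\in\cE$. The function
$$\Lambda f(x)=\int_\R f(e^{y/\beta})\,g_\sigma(y-\alpha\log x)\,dy$$
is in $C_b$ and is smooth on $(0,\infty)$. We have $N_n\Lambda f=\Lambda\tilde N_nf$, where $\tilde N_n$ is built from $(Q_t)$. Lemma \ref{gen} and dominated convergence give $L_{\alpha,\rho}\Lambda f=\Lambda L_{\beta,\sigma}f$ on $(0,\infty)$.

(b) and (c). The identity \eqref{fact} means that $R(\ii t)$ is the characteristic function of $\beta\log V$. The equivalences in (b) therefore follow from Proposition \ref{red} and (a). Proposition \ref{ID} gives (c), and also $\sigma^*=\sigma_0$ for $\beta\ge\alpha$. If $\beta<\alpha$ and $\rho=1$, then $\sigma_0=1$ and every $\sigma$ works.

Before the remaining case, observe that
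\begin{equation}\label{pos}
g_\sigma>0\ \text{ on }\R\quad\text{whenever }\sigma\le\sigma_0.
\end{equation}
Indeed, $R(\ii t)^{1/2}$ is then a characteristic function with exponential decay. Its density is real-analytic, hence positive almost everywhere, and $g_\sigma$ is the convolution square of this density.

Let $\beta<\alpha$ and $\rho<1$. The numbers $\sigma$ with $(\beta,\sigma)\in\cA$ form an interval containing $\rho$. Let $J$ be the subset on which $R(\ii t)$ is a characteristic function. It is relatively closed, by L\'evy's continuity theorem. If $\sigma_2\in J$ and $\sigma<\sigma_2$, then $g_\sigma$ is the convolution of $g_{\sigma_2}$ with the function attached to the pair $(\beta,\sigma_2),(\beta,\sigma)$. That function is positive by \eqref{pos}, so $\sigma\in J$ and $g_\sigma>0$ on $\R$. By Proposition \ref{ID}(i), $\rho\notin J$. Thus either $J$ is empty and we set $\sigma^*=0$, or $J$ consists of the $\sigma\le\sigma^*=\max J<\rho$.

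In the latter case $g_\sigma>0$ for $\sigma<\sigma^*$, whereas $g_{\sigma^*}$ has a real zero by Proposition \ref{open} and maximality. Finally, if $\sigma_0>0$, then $(\beta,\sigma_0)\in\cA$ and $g_{\sigma_0}>0$ by \eqref{pos}, whence $\sigma^*>\sigma_0$. \qed

\begin{remarks}
(a) Proposition \ref{red} used very little about stable processes. It holds, with the same proof, for any two self-similar Markov semigroups on $\R^+$ that preserve $C_b$, provided that their laws at time one started from $0$ do not charge $0$, and that the Mellin transform of the first law has no zero on the imaginary axis.

(b) For $\beta=\alpha$ and $\sigma<\rho$ one has
$$\E[V^s]=\frac{\ds_\alpha(\alpha\sigma)\,\ds_\alpha(\alpha\rho+s)}{\ds_\alpha(\alpha\rho)\,\ds_\alpha(\alpha\sigma+s)},$$
which is of the Barnes Beta type studied by Ostrovsky \cite{O}. It can be inverted with the reflection formula $\ds_\alpha(z)\ds_\alpha(1+\alpha-z)=1$ and the hyperbolic beta integral (see \cite{FKV,KK})
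$$\int_0^\infty x^{s-1}\Big|\ds_\alpha\Big(\frac{1+\alpha}2+h+\frac{\ii\alpha\log x}{2\pi}\Big)\Big|^2dx=\frac{2\pi\,\ds_\alpha(2h)}{\sqrt\alpha\,\ds_\alpha(h+s)\,\ds_\alpha(h-s)},$$
valid for $|\Re s|<h<(1+\alpha)/2$. Taking $2h=1+\alpha-\alpha(\rho-\sigma)$, one finds that $V$ has density
$$\frac{\sqrt\alpha\,\ds_\alpha(\alpha\sigma)\,\ds_\alpha(\alpha(\rho-\sigma))}{2\pi\,\ds_\alpha(\alpha\rho)}\;x^{(\alpha(\rho+\sigma-1)-3)/2}\;\Big|\ds_\alpha\Big(\frac{\alpha(\rho-\sigma)}2+\frac{\ii\alpha\log x}{2\pi}\Big)\Big|^{-2}.$$
For $\rho=1/\alpha$ and $\sigma=1-1/\alpha$, the functional equations of $\ds_\alpha$ reduce this to the density of $V_\alpha$ given in \cite{PS}, namely
$$\frac{(-\sin\pi\alpha)\,x^{\alpha-2}(1+x)}{\pi(x^{2\alpha}-2x^\alpha\cos\pi\alpha+1)}\cdot$$
\end{remarks}

\section{The threshold for close orders}

This section proves Theorem \ref{B}. Fix $(\alpha,\rho)$ with $\rho<1$, so that $q>0$, and fix $\lambda>0$ with $\lambda\neq1$. Put
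$$\eps=\alpha-\beta,\qquad\ell=\log\log(1/\eps),\qquad c_0=\frac{q(1+q)}{2\alpha^2},\qquad\kappa=\lambda c_0\,\eps^2\ell,$$
and define $\sigma$ by $q'=q-\kappa$, that is, $\sigma=\sigma_0+\kappa/\beta$. For small $\eps>0$ we have $(\beta,\sigma)\in\cA$, $\sigma<\rho$ and $\theta=\eps-2\kappa>0$. By Theorem \ref{A}(b), it suffices to show that for small $\eps$ the function $g_\sigma$ is non-negative if $\lambda<1$, and takes a negative value if $\lambda>1$. Limits are taken as $\eps\downarrow0$, and $c,C$ denote positive constants independent of $\eps$.

\subsection{A perturbation of the Gumbel law}
Let $\gamma$ and $\eta$ be functions of $\eps$ such that $\gamma\sim c_0\eps$ and $\eta\sim\lambda\gamma\ell$. With the principal branch of the logarithm, set
$$F(w)=\Gamma(1-w)\,w^{-\eta w-\gamma},\qquad G(y)=\frac1{2\pi\ii}\int_{\frac12+\ii\R}F(w)e^{wy}\,dw,\qquad\phi(y)=e^{y-e^y}.$$
For $0<\Re w<1$, the two-sided Laplace transforms of $G$ and $\phi$ are $F(w)$ and $\Gamma(1-w)$.

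\begin{lemma}\label{model}
Uniformly in the indicated ranges,
$$G(y)=\begin{cases}\phi(y)\,(1+o(1)),&y\le\ell-1,\\[2pt] \phi(y)+\gamma y^{\gamma-1}\big(1-\lambda\ell/y+o(1)\big),&y\ge\ell-1.\end{cases}$$
\end{lemma}

\begin{proof}
The function $G-\phi$ is the inverse transform of
$$F_1(w)=\Gamma(1-w)\,(w^{-\eta w-\gamma}-1),$$
which has no pole at $w=1$. For small $\eps$ we have $\gamma\le\eta$. Stirling's formula and the inequality $|e^z-1|\le|z|e^{|\Re z|}$ then give $|F_1(w)|\le C\eta e^{-|\Im w|}$ on the lines $\Re w=\pm1$, and $F_1$ decays exponentially between them.

Moving the contour to $\Re w=1$, we get $|G(y)-\phi(y)|\le C\eta e^y$. For $y\le\ell-1$ we have $\phi(y)\ge\eps^{1/e}e^y$. Since $\eta=o(\eps^{1/e})$, the first estimate follows.

For $y\ge\ell-1$, move the contour to $\Re w=-1$, with a loop around the cut $[-1,0]$. On the upper side of the cut, at $w=-x$, one has $w^{-\eta w-\gamma}=x^{\eta x-\gamma}e^{-\pi\ii(\gamma-\eta x)}$. Therefore
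$$G(y)-\phi(y)=\frac1\pi\int_0^1\Gamma(1+x)\,x^{\eta x-\gamma}\sin\big(\pi(\gamma-\eta x)\big)e^{-xy}\,dx+O(\eta e^{-y}).$$
The integrand, including the factor $1/\pi$, equals $x^{-\gamma}(\gamma-\eta x)e^{-xy}(1+O(x)+o(1))$. In the present range $\eta/y=O(\gamma)$ and $\eta e^{-y}=o(\gamma/y)$. The right-hand side is thus
$$\gamma\,\Gamma(1-\gamma)\,y^{\gamma-1}-\eta\,\Gamma(2-\gamma)\,y^{\gamma-2}+o(\gamma y^{\gamma-1}),$$
which is the second estimate.
\end{proof}

\subsection{Comparison of the L\'evy densities}
Let $\delta=\alpha\rho-\beta\sigma=\eps-\kappa$. As $u\to0$,
$$\frac{A(u)}{e^u-1}=\frac{\alpha\rho}u+O(1),\qquad\frac{B(u)}{e^u-1}=\frac qu+\frac{q(1+q)}{2\alpha}-\frac q2+O(u).$$
After multiplication by $u$, both functions are smooth in $(u,\alpha,\rho)$ up to $u=0$. The two parameters are at distance $O(\eps)$, so there is $C_1\ge1$ such that
\begin{equation}\label{small}
|d_+(u)-\delta/u|\le C_1\eps,\qquad|d_-(u)+\kappa/u-\gamma_0|\le C_1\eps u\qquad(0<u\le1),
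\end{equation}
where
$$\gamma_0=\frac{q'(1+q')}{2\beta}-\frac{q(1+q)}{2\alpha}+\frac\kappa2\sim c_0\eps.$$

\begin{lemma}\label{comp}
There is a constant $K>0$ such that, with $\gamma=\gamma_0-K\kappa$ and for small $\eps$, the functions
$$r_+(u)=d_+(u)-\frac{e^{Ku}}{e^{u/\delta}-1},\qquad r_-(u)=d_-(u)-\Big(\gamma-\frac\kappa u\Big)e^{-Ku}$$
satisfy $0\le r_+(u)\le C\min(1,\eps/u)$ and $0\le r_-(u)\le C\eps ue^{-cu}$ for all $u>0$.
\end{lemma}

\begin{proof}
Let $u_0=\min(1,c_0)/(4C_1)$. We first check that
\begin{equation}\label{large}
c\,\eps e^{-Cu}\le d_\pm(u)\le C\eps e^{-cu}\qquad(u\ge u_0).
\end{equation}
Since $\sigma\le\rho$ and $(e^{au}-1)/(e^{bu}-1)\le a/b$, we have $A-\tilde A\ge(\eps/\alpha)A$. The derivatives of $\log A$ in $(a,\rho)$ are $O(u)$ for $u\geq u_0$, and $A\le1$, so $A-\tilde A\le C\eps u$. This proves \eqref{large} for $d_+$.

Next, view $B=(e^{qau}-1)/(1-e^{-au})$ as a function of $(a,q)$. The inequalities $1+z/2\le z/(1-e^{-z})\le1+z$ give
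$$qu/2\le\partial_a\log B\le1/a+qu,\qquad0\le\partial_q\log B\le1/q+au.$$
As $b-a\sim\eps/\alpha^2$ and $\kappa=o(\eps)$, we get $c\eps u\le\log(\tilde B/B)\le C\eps u$ for $u\ge u_0$. Together with $B\ge q$ and $\tilde B\le Ce^{\hs u}$, this proves \eqref{large} for $d_-$.

By \eqref{large} we can fix $K\ge1/u_0$ so large that $d_-(u)\ge2c_0\eps e^{-Ku}$ for $u\ge u_0$. The bounds on $r_-$ follow in that range. For $u\le u_0$, \eqref{small} gives
$$\Big|r_-(u)-\gamma(1-e^{-Ku})-\kappa\,\frac{e^{-Ku}-1+Ku}u\Big|\le C_1\eps u.$$
The term containing $\kappa$ lies in $[0,\kappa K^2u/2]$. By concavity, $\gamma(1-e^{-Ku})\ge\gamma u/(2u_0)\ge C_1\eps u$ for small $\eps$. Hence $0\le r_-(u)\le C\eps u$ on $(0,u_0]$.

Finally, once $K\delta\le1/4$, the inequality $e^{v/2}/(e^v-1)\le1/v$ gives
$$\frac{e^{Ku}}{e^{u/\delta}-1}\le\frac\delta u\,e^{-u/(4\delta)}.$$
With \eqref{large}, this shows that $r_+\ge0$ on $[u_0,\infty)$ for small $\eps$. For $u\le u_0$, by \eqref{small} and monotonicity,
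$$r_+(u)\ge\frac\delta u\big(1-e^{-u/(4\delta)}\big)-C_1\eps\ge\frac\delta{u_0}\big(1-e^{-u_0/(4\delta)}\big)-C_1\eps\ge0.$$
For the upper bound, $r_+(u)\le d_+(u)\le C\eps/u$ for all $u$. Moreover $r_+(u)\le1/2+C_1\eps$ for $u\le1$, because $1/v-1/(e^v-1)\le1/2$.
\end{proof}

\noindent{\bf End of the proof.} Take $K$ and $\gamma$ as in Lemma \ref{comp}, and set $\eta=\kappa/\delta$. Then $\gamma\sim c_0\eps$ and $\eta\sim\lambda\gamma\ell$, so Lemma \ref{model} applies. For $s$ near the imaginary axis,
$$\frac{d^2}{ds^2}\log F(\delta K+\delta s)=\int_0^\infty\Big(e^{su}\frac{e^{Ku}}{e^{u/\delta}-1}+e^{-su}\Big(\gamma-\frac\kappa u\Big)e^{-Ku}\Big)u\,du.$$
Let $\xi$ and $\zeta$ be independent, non-negative, infinitely divisible variables without drift, with L\'evy densities $r_+(u)/u$ and $r_-(u)/u$. Comparing with \eqref{LK}, we find $y_0\in\R$ such that
$$R(s)=e^{y_0s}\,\frac{F(\delta K+\delta s)}{F(\delta K)}\,\E\big[e^{s(\xi-\zeta)}\big],\qquad s\in\ii\R.$$
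Put $\tilde G(y)=G(y)e^{-\delta Ky}/F(\delta K)$, and note that $F(\delta K)\to1$. Fourier inversion gives
\begin{equation}\label{conv}
\delta\,g_\sigma(y_0-\delta y)=\E\big[\tilde G\big(y+(\xi-\zeta)/\delta\big)\big],\qquad y\in\R.
\end{equation}

If $\lambda<1$, Lemma \ref{model} shows that $G>0$ on $\R$ for small $\eps$, and so $g_\sigma>0$.

If $\lambda>1$, choose $\lambda'\in(1,\lambda)$ and take $y=\lambda'\ell$, so that $\phi(y)=o(\gamma/\ell)$. By Lemma \ref{model}, the quantity $(\ell/\gamma)\,\tilde G(y+v)$ is bounded uniformly in $v\ge0$. It tends to $(\lambda'-\lambda)/\lambda'^2<0$, locally uniformly in $v$. By Lemma \ref{comp}, the L\'evy density of $\xi/\delta$ is at most $C\min(v^{-1},v^{-2})$, so the variables $\xi/\delta$ form a tight family. Also $\PP(\zeta=0)\to1$, since $\zeta$ is compound Poisson with total intensity $O(\eps)$. The contribution of $\{\zeta=0\}$ to \eqref{conv} is therefore
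$$\Big(\frac{\lambda'-\lambda}{\lambda'^2}+o(1)\Big)\frac\gamma\ell\cdot$$

On $(0,\infty)$, the law of $\zeta$ has a density bounded by $\sup_u r_-(u)/u\le C\eps$. Hence the event $\{\zeta>0\}$ contributes at most $C\eps\delta\,\|\tilde G\|_{L^1}$ in absolute value. By Lemma \ref{model},
$$\|\tilde G\|_{L^1}\le C+C\gamma\int_0^\infty z^{\gamma-1}e^{-\delta Kz}\,dz=C+C\,\Gamma(1+\gamma)(\delta K)^{-\gamma}=O(1).$$
This contribution is thus $O(\eps^2)=o(\gamma/\ell)$, and $g_\sigma(y_0-\delta y)<0$ for small $\eps$.

We have shown that $\sigma^*-\sigma_0\sim c_0\eps^2\ell/\alpha$. Since $c_0/\alpha=\hr(1+\alpha\hr)/(2\alpha^2)$, this is Theorem \ref{B}. \qed

\end{document}
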